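\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand\NN{\mathbb{N}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\red{{\operatorname{red}}}
\newcommand\gr{\operatorname{\mathfrak{gr}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Koszul modules and sequential layers]{Koszul modules, bar constructions, and sequential layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Reiner and Stamate that characterizes
nongraded Koszul monomial ideals in reduced incidence algebras by sequential
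acyclicity. It rests on the observation that the adic filtration on the bar
construction of any module is its filtration by sequential layers. As a result,
the associated graded ring and module never have to be described, and the
criterion extends to modules with no monomial structure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper gives a short, self-contained proof of Theorem~\ref{thm:main}, a
topological test for Koszulness due to Reiner and Stamate \cite{RS}. The Koszul
property originates with Priddy \cite{Pri}, and the version needed here is the
following. Throughout, $k$ is a field, and modules are right modules unless
stated otherwise.

\begin{definition}[cf. {\cite{BGS}, \cite[Definition 1.1]{RS}}]
\label{defn:koszul}
Let $R$ be an $\NN$-graded ring with $R_0$ semisimple. A graded $R$-module is
\emph{Koszul} if it has a graded projective resolution whose $i^{th}$ term is
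generated in degree $i$, for every $i$.

Now let $A=A_0\oplus I$ be a ring, where $A_0$ is a semisimple subring and $I$ a
two-sided ideal. An $A$-module $M$ is \emph{nongraded Koszul} if
$$
\gr_I M:=\bigoplus_{d\ge 0}MI^d/MI^{d+1}
\quad\text{is Koszul over}\quad
\gr_I A:=\bigoplus_{d\ge 0}I^d/I^{d+1}.
$$
The ring $A$ is called nongraded Koszul when the module $A_0=A/I$ is.
\end{definition}

\subsection{The theorem of Reiner and Stamate}

The topological condition comes from work of Wachs \cite{Wa} and Duval \cite{Duv}.

\begin{definition}
\label{defn:seq-acyclic}
The \emph{sequential layer} $\Delta^{\langle j\rangle}$ of a finite simplicial
complex $\Delta$ consists of the faces contained in some face of dimension at
least $j$. One calls $\Delta$ \emph{sequentially acyclic over $k$} if
$\tilde H_i(\Delta^{\langle j\rangle};k)=0$ whenever $-1\le i<j\le\dim\Delta$.
The term is applied to a finite poset $Q$ through its \emph{order complex}
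$\Delta(Q)$, whose faces are the chains of $Q$, the empty chain included.
\end{definition}

The rings in question are defined as follows.

\begin{definition}[cf. {\cite{DRS}, \cite[\S1.4]{RS}}]
\label{defn:algebra}
Let $P$ be a poset whose closed intervals $[x,y]$ are finite, and let $\sim$ be
an equivalence relation on these intervals obeying
Axioms~\ref{ax:compat}--\ref{ax:concat} of Section~\ref{sec:axioms}. The
\emph{reduced incidence algebra} $A=k[P]_\red$ has one basis vector, called a
\emph{monomial}, for each equivalence class. Write $\xi_{xy}$ for the monomial
of the class of $[x,y]$. Multiplication is given by
\begin{equation}
\label{eq:product}
\xi_{xz}\,\xi_{zy}=\xi_{xy}\qquad\text{for }x\le z\le y,
\end{equation}
and a pair of monomials that cannot be written as $(\xi_{xz},\xi_{zy})$ has
product zero. Let $A_0$ be the span of the $\xi_{xx}$, and $I$ the span of the
$\xi_{xy}$ with $x<y$.

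A \emph{monomial right ideal} is a right ideal $J\subseteq I$ generated, and
therefore spanned, by monomials. For such an ideal put
$$
(x,y)|_J:=\{z\in P: x<z<y \text{ and } \xi_{xz}\in J\}.
$$
\end{definition}

\begin{theorem}[Reiner and Stamate {\cite[Theorem 1.18]{RS}}]
\label{thm:main}
Assume that $(P,\sim)$ obeys Axioms~\ref{ax:compat}--\ref{ax:concat}. A monomial
right ideal $J$ of $k[P]_\red$ is a nongraded Koszul module if and only if
$(x,y)|_J$ is sequentially acyclic over $k$ whenever $\xi_{xy}\in J$.
\end{theorem}

It is shown in \cite{RS} that this contains three earlier results: that of Polo
\cite{Pol} and Woodcock \cite{Woc} on incidence algebras of graded posets, that
of Peeva, Reiner and Sturmfels \cite{PRS} on graded affine semigroup rings, and
that of Herzog and Hibi \cite{HH} and Herzog, Reiner and Welker \cite{HRW} on
componentwise linear Stanley-Reisner ideals.

\subsection{A common setting for modules and simplicial complexes}

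The definition of a layer uses nothing but the operation of passing to a face.
It therefore makes sense for any chain complex that comes with face maps.

\begin{definition}
\label{defn:face-complex}
A \emph{face complex} $C$ is a sequence of abelian groups $C_0,C_1,\ldots$ with
additive \emph{face maps} $d_1,\ldots,d_i:C_i\to C_{i-1}$ such that
$d_pd_q=d_{q-1}d_p$ for $p<q$. (Up to a shift of indices, this is an augmented
semi-simplicial abelian group.) It is a chain complex under
$\partial=d_1-d_2+d_3-\cdots$.

Its \emph{$j^{th}$ layer} $L^jC$ is the subcomplex spanned by the $C_n$ with
$n\ge j$ and their images under all composites of face maps. Call $C$
\emph{sequentially acyclic} if
$$
H_i(L^jC)=0\qquad\text{for all }i<j,
$$
and \emph{finitely layered} if for each $i$ one has $L^jC_i=0$ when $j$ is large.
\end{definition}

Layers commute with direct sums, so a direct sum is sequentially acyclic exactly
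when all its summands are. We need two kinds of face complexes.

\begin{enumerate}
\item[$\bullet$]
Let $\Delta$ be a finite simplicial complex with ordered vertices; for an order
complex, use a linear extension of the poset. Let $C_i(\Delta)$ have as a
$k$-basis the faces with $i$ vertices, and let $d_p$ delete the $p^{th}$ vertex.
Then
$$
H_i(C(\Delta))=\tilde H_{i-1}(\Delta;k)
\qquad\text{and}\qquad
L^jC(\Delta)=C(\Delta^{\langle j-1\rangle}).
$$
So $C(\Delta)$ is finitely layered, and it is sequentially acyclic if and only if
$\Delta$ is sequentially acyclic over $k$.
\item[$\bullet$]
Let $A=A_0\oplus I$ and $M$ be as in Definition~\ref{defn:koszul}, and write
$\otimes$ for $\otimes_{A_0}$. The \emph{bar construction} $C(M,A)$ has
$C_i(M,A)=M\otimes I^{\otimes i}$. The face map $d_p$ erases the $p^{th}$ tensor
sign, that is, it multiplies the two factors adjacent to that sign.
\end{enumerate}

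\begin{theorem}
\label{thm:criterion}
Let $A=A_0\oplus I$ and $M$ be as in Definition~\ref{defn:koszul}, and assume
that $C(M,A)$ is a direct sum of finitely layered face complexes. Then $M$ is
nongraded Koszul if and only if $C(M,A)$ is sequentially acyclic.
\end{theorem}

Theorem~\ref{thm:main} follows at once, because the bar construction of a
monomial ideal $J$ is the direct sum of the face complexes of the posets
$(x,y)|_J$.

\subsection{Relation to earlier proofs}

The proof in \cite{RS} passes to associated graded objects at the outset. It
constructs coherent isomorphisms between equivalent intervals and a length
function on classes. It then describes $\gr_I A$ and $\gr_I J$ by monomial
bases, multiplication rules and two different degree functions. Finally, it
matches the graded pieces of their bar complex, and its differential, with the
relative chain complexes of pairs of layers.

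None of these steps occurs below. The posets are compared only with the bar
construction of $J$ itself, where \eqref{eq:product} says that multiplying two
factors deletes a vertex. The filtration needs no separate comparison, since it
is determined by the face maps: erasing tensor signs in $M\otimes I^{\otimes n}$
is what produces powers of $I$. This observation, formula \eqref{eq:layers}, and
the resulting Theorem~\ref{thm:criterion} are the contribution of this paper.

The other ingredients are known, and we include their proofs. The link between
bar complexes and order complexes goes back to Laudal and Sletsj{\o}e \cite{LS}
and Cibils \cite{Cib}, and underlies \cite{PRS,HRW2,RS}. That $\gr$ commutes with
the bar construction is the starting point of May's spectral sequence
\cite{May}; see also \cite[\S2]{Pha}. The exact sequence argument in
Section~\ref{sec:proof-criterion} is the one used for simplicial complexes in
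\cite[Proposition 4.1]{RS}. Favero and Layeghi \cite{FL} read the axioms as a
lifting property of a functor and work with semi-simplicial sets of
factorizations, a viewpoint close to that of Section~\ref{sec:axioms}. Their
Koszul criterion is for graded category algebras, and recovers the case of
Theorem~\ref{thm:main} in which $P$ is graded and $J=I$.

\vskip .1in

The plan is as follows. Section~\ref{sec:axioms} states the axioms and decomposes
the bar construction of a monomial ideal. Section~\ref{sec:layers} computes the
layers of an arbitrary bar construction. Section~\ref{sec:koszul} proves
Theorems~\ref{thm:criterion} and~\ref{thm:main}. Section~\ref{sec:other}, which
is not needed for those proofs, treats some other modules.

\section{The axioms and factorizations}
\label{sec:axioms}

Here are the four hypotheses of \cite[\S2]{RS}.

\begin{axiom}[order-compatibility]
\label{ax:compat}
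The relations $[x,z]\sim[x',z']$ and $[z,y]\sim[z',y']$ together imply
$[x,y]\sim[x',y']$.
\end{axiom}

\begin{axiom}[invariance]
\label{ax:invariance}
Given $[x,y]\sim[x',y']$ and $z\in[x,y]$, exactly one $z'\in[x',y']$ satisfies
both $[x,z]\sim[x',z']$ and $[z,y]\sim[z',y']$.
\end{axiom}

\begin{axiom}[finiteness]
\label{ax:finite}
The intervals $[x,x]$ fall into finitely many classes.
\end{axiom}

\begin{axiom}[concatenation]
\label{ax:concat}
Given intervals $[x,y]$ and $[z,w]$ with $[y,y]\sim[z,z]$, one can find
$x'\le y'\le w'$ with $[x',y']\sim[x,y]$ and $[y',w']\sim[z,w]$.
\end{axiom}

In \cite{RS}, Axiom~\ref{ax:invariance} asks for a unique set map $z\mapsto z'$
with the stated property. This is the same requirement, since the property
constrains each value of the map separately. Axiom~\ref{ax:compat} says that the
rule \eqref{eq:product} is unambiguous. The rest of this section covers the
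ground of \cite[Propositions 2.1, 2.5, 2.6]{RS} by means of one lemma.

\subsection{Factorizations are chains}

\begin{lemma}
\label{lem:factor}
Let $x\le y$. A product $a_0a_1\cdots a_n$ of monomials, bracketed in any way,
equals $\xi_{xy}$ if and only if there is a multichain
$$
x=z_0\le z_1\le\cdots\le z_{n+1}=y
\qquad\text{with}\qquad a_p=\xi_{z_pz_{p+1}}\text{ for all }p.
$$
This multichain is then unique.
\end{lemma}

\begin{proof}
The ``if'' part is \eqref{eq:product}. For the rest, induct on $n$, the case
$n=0$ being trivial. Let the outermost multiplication be $bc=\xi_{xy}$, where $b$
is the product of the first $p$ factors. Then $b,c$ are monomials, and by
definition $(b,c)=(\xi_{x'z'},\xi_{z'y'})$ with $[x',y']\sim[x,y]$. By
Axiom~\ref{ax:invariance}, exactly one $z\in[x,y]$ has
$(b,c)=(\xi_{xz},\xi_{zy})$. Any multichain as in the statement must have
$z_p=z$. Induction, applied to $b$ and $c$, gives existence and uniqueness of its
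parts in $[x,z]$ and $[z,y]$.
\end{proof}

\subsection{The ring structure}

The criterion in Lemma~\ref{lem:factor} does not involve the bracketing, so
$A=k[P]_\red$ is associative.

By the case $n=1$, the factorizations of $a=\xi_{xy}$ into two monomials
correspond bijectively to the elements of $[x,y]$. Hence $a$ determines whether
$x=y$; if so, call $a$ \emph{trivial}. Exactly one of these factorizations has a
trivial first factor, and exactly one has a trivial second factor. So $a$ also
determines these two factors, $s(a):=\xi_{xx}$ and $t(a):=\xi_{yy}$. For
monomials $a,b$ one has
\begin{equation}
\label{eq:composable}
ab\ne0\quad\Longleftrightarrow\quad t(a)=s(b),
\qquad\text{and in that case } t(ab)=t(b).
\end{equation}
Here ``$\Leftarrow$'' is Axiom~\ref{ax:concat}, and the rest is read off from
\eqref{eq:product}.

By \eqref{eq:composable} and the identity $s(a)a=a=a\,t(a)$, the trivial
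monomials are orthogonal idempotents, and their sum, which is finite by
Axiom~\ref{ax:finite}, is the unit of $A$. Thus $A_0\cong k\times\cdots\times k$
is semisimple and $A=A_0\oplus I$. The subspace $I$ is a two-sided ideal, since
the product \eqref{eq:product} is trivial only if both factors are.

\subsection{The bar construction of a monomial ideal}

\begin{proposition}
\label{prop:decomposition}
Let $J$ be a monomial right ideal of $A=k[P]_\red$. For each monomial in $J$,
choose any one interval $[x,y]$ representing it. Then, as face complexes,
$$
C(J,A)\cong\bigoplus_{[x,y]}C\bigl(\Delta((x,y)|_J)\bigr),
$$
where the sum runs over the chosen intervals.
\end{proposition}

\begin{proof}
Both $J$ and $I$ are direct sums of the $A_0$-bimodules $ka$ spanned by their
monomials. The space $ka_0\otimes\cdots\otimes ka_i$ is one-dimensional if
$t(a_{p-1})=s(a_p)$ for all $p$, and is zero otherwise. By
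\eqref{eq:composable}, a basis of $C_i(J,A)$ therefore consists of the tensors of
monomials $a_0\otimes\cdots\otimes a_i$ with $a_0\in J$, with
$a_1,\ldots,a_i\in I$, and with nonzero product.

Sort these tensors by their product, which is a monomial $\xi_{xy}$ of $J$. By
Lemma~\ref{lem:factor}, those with product $\xi_{xy}$ are, without repetition,
$$
\xi_{xz_1}\otimes\xi_{z_1z_2}\otimes\cdots\otimes\xi_{z_iy}
\qquad\text{for } x<z_1<\cdots<z_{i+1}=y \text{ with }\xi_{xz_1}\in J.
$$
As $J$ is a right ideal, $\xi_{xz_1}\in J$ forces every $\xi_{xz_p}$ into $J$. So
$z_1<\cdots<z_i$ runs through the $i$-element chains of $(x,y)|_J$. By
\eqref{eq:product}, erasing the $p^{th}$ tensor sign deletes $z_p$.
\end{proof}

\section{Computing layers}
\label{sec:layers}

In this section $A=A_0\oplus I$ is any ring as in Definition~\ref{defn:koszul},
and $M$ is any $A$-module. We first recall that $\gr$ commutes with tensor
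products over $A_0$.

\begin{lemma}
\label{lem:tensor}
Let $U=U^0\supseteq U^1\supseteq\cdots$ be a filtered right $A_0$-module and
$V=V^0\supseteq V^1\supseteq\cdots$ a filtered left $A_0$-module. Filter
$U\otimes V$ by $(U\otimes V)^n=\sum_{a+b\ge n}U^a\otimes V^b$. Then the natural
map
$$
\gr U\otimes\gr V\longrightarrow\gr(U\otimes V),
\qquad \bar u\otimes\bar v\longmapsto\overline{u\otimes v},
$$
is an isomorphism.
\end{lemma}

\begin{proof}
Fix a degree $j$. By semisimplicity one can write $U^a=U_a\oplus U^{a+1}$ for
$a\le j$. Put $U_{j+1}:=U^{j+1}$, and do the same for $V$. Then
$(U\otimes V)^n=\bigoplus_{a+b\ge n}U_a\otimes V_b$ for $n\le j+1$, so in degree
$j$ the map becomes the identity of $\bigoplus_{a+b=j}U_a\otimes V_b$.
\end{proof}

A graded ring $R$ is always decomposed as $R_0\oplus R_+$, where
$R_+=\bigoplus_{d>0}R_d$. The bar construction of a graded $R$-module $N$ is then
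the direct sum of its parts $C(N,R)_j$ of internal degree $j$.

\begin{proposition}
\label{prop:layers}
The layers of $C=C(M,A)$ are given by
\begin{equation}
\label{eq:layers}
L^jC_i=\sum_{\substack{n_0+\cdots+n_i\ge j\\ n_0\ge0,\ n_1,\ldots,n_i\ge1}}
MI^{n_0}\otimes I^{n_1}\otimes\cdots\otimes I^{n_i}.
\end{equation}
Consequently $L^jC/L^{j+1}C\cong C(\gr_I M,\gr_I A)_j$ as complexes.
\end{proposition}

\begin{proof}
A composite of face maps from $C_n=M\otimes I^{\otimes n}$ to $C_i$ erases all
but $i$ of the tensor signs, and any $i$ of them may be the ones kept. The kept
signs cut the factors into $i+1$ blocks. If these blocks contain
$n_0,\ldots,n_i$ copies of $I$, the image is
$MI^{n_0}\otimes I^{n_1}\otimes\cdots\otimes I^{n_i}$. Summing over all such
composites with $n\ge j$ gives \eqref{eq:layers}.

Formula \eqref{eq:layers} says that the layers form the tensor product of the
filtration $M\supseteq MI\supseteq MI^2\supseteq\cdots$ with $i$ copies of the
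filtration $I\supseteq I\supseteq I^2\supseteq\cdots$. The associated graded
objects of these two filtrations are $\gr_I M$ and $(\gr_I A)_+$. Applying
Lemma~\ref{lem:tensor} $i$ times gives an isomorphism
$$
C_i(\gr_I M,\gr_I A)_j\longrightarrow L^jC_i/L^{j+1}C_i,
\qquad
\bar u_0\otimes\cdots\otimes\bar u_i\longmapsto
\overline{u_0\otimes\cdots\otimes u_i}.
$$
It commutes with the face maps, because products in associated graded objects
are defined by $\bar u\,\bar v=\overline{uv}$.
\end{proof}

\section{Detecting Koszulness}
\label{sec:koszul}

\subsection{Two standard facts}

For the following, compare \cite[Ch.~X, \S2]{Mac} and \cite[\S2]{BGS}.

\begin{proposition}
\label{prop:standard}
Let $A$, $M$ and $R$ be as in Definition~\ref{defn:koszul}.
\begin{enumerate}
\item[(i)] One has $H_i(C(M,A))\cong\Tor_i^A(M,A_0)$. In the graded case this
isomorphism preserves internal degrees.
\item[(ii)] An $\NN$-graded $R$-module $N$ is Koszul if and only if
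$\Tor_i^R(N,R_0)_j=0$ for all $i\ne j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), write $C=C(M,A)$ and consider the bar resolution
$$
\cdots\longrightarrow C_1\otimes A\longrightarrow C_0\otimes A
\longrightarrow M\longrightarrow0,
$$
whose maps are again the alternating sums of all erasures of one tensor sign.
Each $C_i\otimes A$ is projective, as $A_0$ is semisimple. Under the
identification $C_i\otimes A=C_i\oplus C_{i+1}$, with $M=0\oplus C_0$ in position
$i=-1$, the differential is $(c,c')\mapsto(\partial c,\,(-1)^ic+\partial c')$.
This squares to zero, and any cycle $(c,c')$ is the boundary of
$((-1)^{i+1}c',0)$. So we have a projective resolution of $M$, which is graded if
$A$ and $M$ are. Applying $-\otimes_AA_0$ to it yields $C$.

For (ii), if $Q$ is generated in degree $i$, then $Q\otimes_RR_0$ is concentrated
in degree $i$. This gives ``only if''. Conversely, choose a graded
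$R_0$-complement $V^{(0)}$ to $NR_+$ in $N$. The multiplication map
$V^{(0)}\otimes_{R_0}R\to N$ is onto, by induction on degree, and its kernel lies
in $V^{(0)}\otimes_{R_0}R_+$. Repeating this with successive kernels gives a
graded projective resolution with terms $V^{(i)}\otimes_{R_0}R$, whose
differentials are killed by $-\otimes_RR_0$. Hence
$V^{(i)}\cong\Tor_i^R(N,R_0)$, which by hypothesis lies in degree $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
\label{sec:proof-criterion}

Write $L^j$ for $L^jC(M,A)$. We must show that $M$ is nongraded Koszul if and
only if $H_i(L^j)=0$ for all $i<j$.

\begin{proof}
By Propositions~\ref{prop:layers} and~\ref{prop:standard}, the module $M$ is
nongraded Koszul if and only if $H_i(L^j/L^{j+1})=0$ for all $i\ne j$. For $i>j$
this is automatic, as both layers contain all of $C_i(M,A)$. So Koszulness means
\begin{equation}
\label{eq:quotients}
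H_i(L^j/L^{j+1})=0\qquad\text{for all }i<j.
\end{equation}
Consider the exact sequence
$$
H_i(L^{j+1})\longrightarrow H_i(L^j)\longrightarrow H_i(L^j/L^{j+1})
\longrightarrow H_{i-1}(L^{j+1}).
$$
Its last three terms show that sequential acyclicity implies
\eqref{eq:quotients}. For the converse, work in one finitely layered summand and
fix $i$. There $H_i(L^j)=0$ for large $j$. Given \eqref{eq:quotients}, the first
three terms carry this vanishing down to every $j>i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The assertion is that $J$ is nongraded Koszul over $A=k[P]_\red$ exactly when all
the posets $(x,y)|_J$ with $\xi_{xy}\in J$ are sequentially acyclic over $k$.

\begin{proof}
By Proposition~\ref{prop:decomposition}, $C(J,A)$ is the direct sum of the
finitely layered face complexes $C(\Delta((x,y)|_J))$. By
Theorem~\ref{thm:criterion}, $J$ is nongraded Koszul if and only if each summand
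is sequentially acyclic, that is, if and only if $(x,y)|_J$ is sequentially
acyclic over $k$ for each chosen interval $[x,y]$. Any interval with
$\xi_{xy}\in J$ may be among those chosen, so the theorem follows.
\end{proof}

\begin{example}
Let $P=\NN^2$, with two intervals equivalent when they are translates, so that
$A=k[u,v]$. Take $J=(u,v^2)$. The summand of $C(J,A)$ belonging to $uv^2$ has
basis
$$
u\otimes v\otimes v,\qquad
uv\otimes v,\quad u\otimes v^2,\quad v^2\otimes u,\qquad uv^2.
$$
It is the face complex of an edge $\{u,uv\}$ together with an isolated vertex
$v^2$. The layer $L^2$ is spanned by $u\otimes v\otimes v$ and its iterated
faces, so it omits only $v^2\otimes u$. That tensor is therefore a cycle in
$L^1/L^2$. It records the linear relation $\overline{v^2}\cdot\bar u=0$ in
$\gr_I J$, which holds even though $J$ is torsion-free. A proof that describes
$\gr_I J$ explicitly has to keep track of such vanishing products; here the
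layers account for them.
\end{example}

\section{Other modules}
\label{sec:other}

\subsection{The module $A_0$}

For completeness we repeat the deduction in \cite{RS} of the statement for
rings. A simplicial complex is \emph{sequentially Cohen-Macaulay over $k$} if the
links of all its faces are sequentially acyclic over $k$. By
\cite[Corollary 3.5]{BWW}, a finite poset has this property if and only if, after
a new minimum and a new maximum are adjoined, every open interval is sequentially
acyclic over $k$.

\begin{corollary}[{\cite[Corollary 1.19]{RS}}]
Under Axioms~\ref{ax:compat}--\ref{ax:concat}, the ring $A=k[P]_\red$ is
nongraded Koszul if and only if all open intervals of $P$ are sequentially
Cohen-Macaulay over $k$.
\end{corollary}

\begin{proof}
Let $R=\gr_I A$. In $C(R_0,R)$ the term $C_0=R_0$ has internal degree $0$, and
the face map $d_1$ vanishes. The equalities
$C_{i+1}(R_0,R)_{j+1}=C_i(\gr_I I,R)_j$ therefore match the differentials up to
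sign. By Proposition~\ref{prop:standard}, the ring $A$ is nongraded Koszul if and
only if the module $I$ is. Now apply Theorem~\ref{thm:main} with $J=I$, and then
the result quoted from \cite{BWW}.
\end{proof}

\subsection{Quotients of monomial ideals}

The same proof gives a relative form of Theorem~\ref{thm:main}, which is the case
$K=0$ of the next statement.

\begin{corollary}
Let $K\subseteq J$ be monomial right ideals of $A=k[P]_\red$. For
$\xi_{xy}\in J$ put $\Delta=\Delta((x,y)|_J)$. Put $\Gamma=\Delta((x,y)|_K)$ if
$\xi_{xy}\in K$, and otherwise let $\Gamma$ have no faces at all. Then $J/K$ is
nongraded Koszul if and only if, whenever $\xi_{xy}\in J$,
$$
\tilde H_i(\Delta^{\langle j\rangle},\,\Delta^{\langle j\rangle}\cap\Gamma;k)=0
\qquad\text{for }-1\le i<j.
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:decomposition}, $C(J/K,A)=C(J,A)/C(K,A)$ is the direct
sum of the face complexes $C(\Delta)/C(\Gamma)$. The layers of a quotient are the
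images of the layers. So the layer $L^{j+1}$ of this summand is
$C(\Delta^{\langle j\rangle})/C(\Delta^{\langle j\rangle}\cap\Gamma)$, and
Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Modules without monomial structure}

The finiteness hypothesis of Theorem~\ref{thm:criterion} holds in two further
situations. If $I$ is nilpotent, then $C(M,A)$ is finitely layered for every $M$,
by \eqref{eq:layers}. If $A$ is $\NN$-graded with $I=A_+$, and $M$ is graded and
bounded below, then each summand $C(M,A)_j$ has only finitely many nonzero terms,
and so is finitely layered.

\begin{remark}[on the finiteness hypothesis]
The hypothesis cannot simply be omitted. Take $A=k[u]$, $I=(u)$ and
$M=k[u,u^{-1}]/k[u]$. Since $MI=M$, the module $\gr_I M$ is zero, hence Koszul,
and by \eqref{eq:layers} every layer is all of $C(M,A)$. However,
$H_1(C(M,A))\cong\Tor_1^A(M,k)\cong k$, so $C(M,A)$ is not sequentially acyclic.
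\end{remark}

\end{document}
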